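\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\cx{{\mathbb C}}
\newcommand\re{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\U{\mathrm{U}}
\newcommand\PU{\mathrm{PU}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand\Re{\operatorname{Re}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\defn[1]{\textsl{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Quantum and classical programs for unitary gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A programmable processor is a fixed quantum channel that approximates any gate in $\U(d)$ when it is given a suitable program state. Using the representation theory of $\U(d)$, we show that error $\ep$ requires a program space of dimension at least $\ep^{-(d^2-1)/2}/(\sqrt e\,d)$, for all $d$ and $\ep$. At constant error this raises the lower bound on the number of program qubits from order $d$ to the optimal order $d^2$, answering questions of Kubicki, Palazuelos and P\'erez-Garc\'ia and of Yang, Renner and Chiribella. We also find the leading constant as $d\to\infty$ for each $\ep$, and an exact formula, in every dimension, for the infimum of the Holevo information of the programs. Randomized classical programs are optimal in both cases. Lastly, for exact processors that may fail with probability $q$, we show that the optimal dimension has order $q^{-(d^2-1)}$ when $d$ is fixed.
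\end{abstract}

\section{Introduction}
\label{sec:intro}

Work on the quantum version of the stored-program computer \cite{NC,VMC,KPP,YRC} has raised the question of how much memory is needed to tell a fixed device which unitary gate to apply.

Fix $d\geq2$, and write $\Ad_U$ for the channel $\tau\mapsto U\tau U^*$. A \defn{processor of size $m$} is a quantum channel $\cC$ from $\cx^d\otimes\cx^m$ to $\cx^d$, together with a density matrix $\sigma_U$ on $\cx^m$, the \defn{program}, for each $U\in\U(d)$. It has \defn{error $\ep$} if
\begin{equation}
\tfrac12\norm{\cC(\,\cdot\otimes\sigma_U)-\Ad_U}_\diamond\leq\ep
\label{eqn:error}
\end{equation}
for every $U$, where $\norm{\cdot}_\diamond$ is the diamond norm. Nielsen and Chuang \cite{NC} proved that $\ep=0$ is impossible. For $0<\ep<1$, let $m(d,\ep)$ be the least size of a processor with error $\ep$. A processor is \defn{classical} if
\[
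\cC(\tau\otimes\sigma)=\sum_{W\in X}\sigma_{WW}\,W\tau W^*
\]
for some set $X$ of $m$ unitary matrices, so that a program amounts to a random element of $X$. Let $m_c(d,\ep)\geq m(d,\ep)$ be the least size of a classical processor with error $\ep$. Logarithms are natural throughout.

P\'erez-Garc\'ia \cite{PG} gave a lower bound of order $\ep^{-(d-1)/2}$ on $m(d,\ep)$ for fixed $d$. Kubicki, Palazuelos and P\'erez-Garc\'ia \cite{KPP} then showed that
\[
c(1-\ep)d-\tfrac23\log d\;\leq\;\log m(d,\ep)\;\leq\;d^2\log(K/\ep)
\]
for absolute constants $c,K>0$. They asked for a single bound combining the two lower bounds, and for matching exponents. Yang, Renner and Chiribella \cite{YRC} proved that $\log m(d,\ep)\sim\frac{d^2-1}{2}\log\frac1\ep$ when $d$ is fixed and $\ep\to0$. Their lower bound, obtained by recycling the program, is nontrivial only for $\ep=O(d^{-4})$, and they posed the dependence on $d$ as a further problem. Recently Hashimoto, Yoshida and Murao \cite{HYM} attained the optimal leading term in $\log\frac1\ep$ with classical programs and established the scaling conjectured in \cite{YRC} for families of gates; their lower bound also uses recycling. For fixed $\ep$, the best bounds on $\log m(d,\ep)$ known to us have remained of orders $d$ and $d^2$.

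Here we close this gap. We prove that, for all $d$ and $\ep$ and an absolute constant $K$,
\begin{equation}
\frac{1}{\sqrt e\,d}\Bigl(\frac1\ep\Bigr)^{(d^2-1)/2}\leq m(d,\ep)\leq m_c(d,\ep)\leq\Bigl(\frac K\ep\Bigr)^{(d^2-1)/2}.
\label{eqn:uniform}
\end{equation}
Moreover, for fixed $\ep$, both $d^{-2}\log m(d,\ep)$ and $d^{-2}\log m_c(d,\ep)$ converge to
\begin{equation}
\Phi(\ep):=\begin{cases}
\frac14-\frac12\log\bigl(2-2\sqrt{1-\ep}\,\bigr), & 0<\ep\leq\frac34,\\[2pt]
1-\ep, & \frac34\leq\ep\leq1.
\end{cases}
\label{eqn:phi}
\end{equation}
If the programs are measured by their Holevo information instead, the optimum can be found exactly for each $d$, and in fact for each irreducible compact group of gates.

The method comes from the bounds of Roy and Scott \cite{RS} for unitary designs. They split the polynomials in the entries of $U$ and $U^*$ into the coefficient spaces of irreducible representations and apply Schur orthogonality. We use the same decomposition for polynomials whose values are operators on the program space. It shows that the moments of the fidelity of any processor are at most those of a single fixed gate.

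Section~\ref{sec:moments} proves this moment inequality, and Section~\ref{sec:lower} turns it into lower bounds. Section~\ref{sec:constructions} builds classical processors that match them. Section~\ref{sec:large} derives \eqref{eqn:phi}. Section~\ref{sec:prob} treats processors that are exact but sometimes fail, for which the dimensions computed in \cite{RS} give the lower bound.

\section{Operator moments}
\label{sec:moments}

Let $G$ be a closed subgroup of $\U(d)$, with Haar probability measure $dU$. Let $(\rho_\mu,V_\mu)$ run over its irreducible unitary representations, with dimensions $d_\mu$ and characters $\chi_\mu$; the index $0$ denotes the trivial representation. If $N_{\mu\la}$ is the multiplicity of $V_\mu$ in $\cx^d\otimes V_\la$, then
\begin{equation}
\tr(U)\chi_\la(U)=\sum_\mu N_{\mu\la}\chi_\mu(U),\qquad
\overline{\tr(U)}\chi_\mu(U)=\sum_\la N_{\mu\la}\chi_\la(U).
\label{eqn:fusion}
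\end{equation}
Both sums are finite, and so the matrix $N=(N_{\mu\la})$ satisfies
\begin{equation}
\bigl((NN^T)^t\bigr)_{00}=\int_G\abs{\tr U}^{2t}dU.
\label{eqn:walks}
\end{equation}
For $G=\U(d)$, this is the number that characterizes unitary $t$-designs in \cite[Theorem 1]{RS}.

For a finite-dimensional Hilbert space $H$, let $P_\mu$ be the orthogonal projection of $L^2(G,H)$ onto the functions whose coordinates lie in the span of the matrix coefficients of $\rho_\mu$. By the Peter--Weyl theorem these projections are mutually orthogonal and sum to the identity.

Let $H'$ be a second such space, and let $S:\cx^d\otimes H\to\cx^d\otimes H'$ have operator norm at most $1$. Write $S=\sum_{i,j}E_{ij}\otimes S_{ij}$, where the $E_{ij}$ are matrix units, and define
\[
Z(U):=\sum_{i,j}\overline{U_{ij}}\,S_{ij}\;:\;H\to H'.
\]
This is essentially the map attached to a processor in \cite{KPP}. Let $T:L^2(G,H')\to L^2(G,H)$ be multiplication by $Z(U)^*$. Its norm can be as large as $d$, but its individual blocks are small.

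\begin{lemma}
\label{lem:block}
For all $\la$ and $\mu$, we have $\norm{P_\mu TP_\la}\leq N_{\mu\la}$.
\end{lemma}

\begin{proof}
For a linear map $A:V\to V\otimes H'$, put $\tr_VA:=\sum_a(e_a^*\otimes I)Ae_a\in H'$, where $\{e_a\}$ is an orthonormal basis of $V$. Each $f$ in the range of $P_\la$ can be written with some $A:V_\la\to V_\la\otimes H'$ as
\begin{equation}
f(U)=\tr_{V_\la}\bigl(A\rho_\la(U)\bigr),\qquad\text{and then}\qquad\norm f^2=\norm A_2^2/d_\la
\label{eqn:schur}
\end{equation}
by Schur orthogonality; here $\norm\cdot_2$ is the Hilbert--Schmidt norm. Let $\tilde S:=\sum_{i,j}E_{ij}\otimes I_{V_\la}\otimes S_{ij}$, which has the same operator norm as $S$. Since $\tr(E_{ji}U)=U_{ij}$,
\[
(Tf)(U)=\tr_{\cx^d\otimes V_\la}\bigl(\tilde S^*(I\otimes A)(U\otimes\rho_\la(U))\bigr).
\]
Decompose $U\otimes\rho_\la(U)$ as a sum of terms $C\rho_\mu(U)C^*$, where $C:V_\mu\to\cx^d\otimes V_\la$ is an isometric intertwiner. Then $P_\mu Tf$ is a sum of $N_{\mu\la}$ functions of the form
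\[
g(U)=\tr_{V_\mu}\bigl((C^*\otimes I_H)\tilde S^*(I\otimes A)C\rho_\mu(U)\bigr),
\]
and it is enough to show that $\norm g\leq\norm f$.

The partial trace of $CC^*$ over $\cx^d$ commutes with $\rho_\la$ and has trace $d_\mu$. By Schur's lemma it equals $(d_\mu/d_\la)I$. As $(C^*\otimes I_H)\tilde S^*$ is a contraction, \eqref{eqn:schur} applied to $g$ gives
\[
\norm g^2\leq\frac1{d_\mu}\norm{(I\otimes A)C}_2^2
=\frac1{d_\mu}\tr\bigl((I\otimes A^*A)CC^*\bigr)
=\frac{\norm A_2^2}{d_\la}=\norm f^2.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:moments}
For every integer $t\geq0$,
\[
\int_G\bigl(Z(U)^*Z(U)\bigr)^t\,dU\;\leq\;\Bigl(\int_G\abs{\tr U}^{2t}dU\Bigr)I_H
\]
in the positive semidefinite order.
\end{theorem}

\begin{proof}
For a function $f$, let $[f]$ be the vector with entries $\norm{P_\mu f}$. Lemma~\ref{lem:block} and its adjoint give $[Tf]\leq N[f]$ and $[T^*g]\leq N^T[g]$ entrywise. Regard a unit vector $h\in H$ as a constant function. Then $[h]$ is the unit vector at the index $0$, and
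\[
\int_Gh^*\bigl(Z(U)^*Z(U)\bigr)^th\,dU=\langle h,(TT^*)^th\rangle\leq\norm{P_0(TT^*)^th}\leq\bigl((NN^T)^t\bigr)_{00}.
\]
Now use \eqref{eqn:walks}.
\end{proof}

For example, a classical processor with $X\subseteq G$ has $S=\sum_{W\in X}W\otimes e_We_W^*$. In that case $Z(U)$ is diagonal with entries $\tr(U^*W)$, and equality holds for every $t$.

Theorem~\ref{thm:moments} is a noncommutative Khintchine inequality. For Gaussian variables, the fact that the scalar moments give the best constants is due to Buchholz \cite{Buchholz}; Li and Shi \cite{LS} have used fourth moments to prove a Khintchine inequality for Haar unitaries. Multiplicity matrices such as $N$ also govern the optimal estimation and learning of a gate \cite{CDS,Bisio}, where the stored state is made by applying the gate. We assume nothing about how the programs are made.

\section{Lower bounds}
\label{sec:lower}

We now apply Theorem~\ref{thm:moments} to a \defn{processor for $G$}, by which we mean that \eqref{eqn:error} is required only for $U\in G$. For a given $\cC$, the pairs $(U,\sigma_U)$ satisfying \eqref{eqn:error} form a compact set, so the programs can be chosen to depend measurably on $U$. We always assume that they do. The \defn{Holevo information} of the programs is
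\[
\cI:=\int_G\cD(\sigma_U\|\bar\sigma)\,dU,\qquad\bar\sigma:=\int_G\sigma_U\,dU,
\]
where $\cD$ is the quantum relative entropy. It is at most the entropy of $\bar\sigma$, and hence at most $\log m$. Put $\xi(U):=\abs{\tr U}^2/d^2$ and
\[
R_G(\ep):=\sup_{\beta\geq0}\Bigl(\beta(1-\ep)-\log\int_Ge^{\beta\xi(U)}dU\Bigr).
\]
This is a classical quantity: it is Shannon's rate--distortion function for Haar measure with the distortion $1-\xi(U^*W)$.

\begin{theorem}
\label{thm:info}
Every processor for $G$ of size $m$ and error $\ep$ satisfies
\[
\log m\geq\cI\geq R_G(\ep).
\]
\end{theorem}

\begin{proof}
Take $H=\cx^m$, and let $S$ be a Stinespring isometry of $\cC$, so that $\cC(\cdot)=\tr_{H'}(S\cdot S^*)$. Put $Q(U):=Z(U)^*Z(U)/d^2$.

Apply $\cC(\,\cdot\otimes\sigma)$ to one half of $\omega:=d^{-1/2}\sum_ie_i\otimes e_i$, and test whether the result is $(U\otimes I)\omega$. If $\sigma=hh^*$, the test is passed with probability equal to the squared norm of
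\[
\sum_{i,j}\omega^*(U^*E_{ij}\otimes I)\omega\;S_{ij}h=Z(U)h/d.
\]
For general $\sigma$ the probability is therefore $\tr(\sigma Q(U))$. The channel $\Ad_U$ always passes, so \eqref{eqn:error} implies
\begin{equation}
\tr\bigl(\sigma_UQ(U)\bigr)\geq1-\ep.
\label{eqn:fidelity}
\end{equation}

For every Hermitian $A$ we have $\cD(\sigma\|\bar\sigma)\geq\tr(\sigma A)-\log\tr(\bar\sigma e^A)$. Indeed, measuring in an eigenbasis of $A$ does not increase $\cD$, and for the resulting distributions this is Jensen's inequality. Take $A=\beta Q(U)$ with $\beta\geq0$ and integrate. By \eqref{eqn:fidelity} and the concavity of the logarithm,
\[
\cI\geq\beta(1-\ep)-\log\tr\Bigl(\bar\sigma\int_Ge^{\beta Q(U)}dU\Bigr).
\]
Theorem~\ref{thm:moments}, applied to each term of the exponential series, bounds the last integral by $(\int_Ge^{\beta\xi})I$.
\end{proof}

The proof uses \eqref{eqn:fidelity} only on average over $U$. The bound thus holds for every processor whose mean entanglement fidelity is at least $1-\ep$.

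To make it explicit for $G=\U(d)$, we need the moments $\gamma_t:=\int_{\U(d)}\xi^t\,dU$.

\begin{lemma}
\label{lem:gamma}
For $t\geq1$, we have $\displaystyle\gamma_t\leq\frac{2t-1}{d^2+2t-2}\,\gamma_{t-1}$.
\end{lemma}

\begin{proof}
Since $\gamma_1=d^{-2}$, we may assume $t\geq2$. Let $\{L_a\}$ be an orthonormal basis of the skew-Hermitian matrices, and let $\partial_af(U):=\frac{d}{ds}f(Ue^{sL_a})|_{s=0}$. The $L_a$ are also an orthonormal basis of all complex matrices, so $z:=\tr U$ satisfies
\[
\sum_a\partial_a^2z=-d\cdot z,\qquad\sum_a\abs{\partial_az}^2=d,\qquad\sum_a(\partial_az)^2=-\tr(U^2).
\]
Hence
\[
\frac1{2t}\sum_a\partial_a^2\abs z^{2t}=-d\abs z^{2t}+td\abs z^{2t-2}-(t-1)\Re\bigl(z^{t-2}\bar z^t\tr(U^2)\bigr).
\]
For $z\neq0$, write the eigenvalues of $U$ as $e^{i\theta_j}z/\abs z$. Then $\abs z=\sum_j\cos\theta_j$, and by Cauchy--Schwarz,
\[
\Re\bigl(z^{t-2}\bar z^t\tr(U^2)\bigr)=\abs z^{2t-2}\sum_j(2\cos^2\theta_j-1)\geq\abs z^{2t-2}\Bigl(\frac{2\abs z^2}{d}-d\Bigr).
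\]
The integral of $\partial_a^2\abs z^{2t}$ vanishes by invariance of Haar measure. It follows that
\[
\Bigl(d+\frac{2(t-1)}d\Bigr)\int\abs z^{2t}\,dU\leq(2t-1)\,d\int\abs z^{2t-2}\,dU,
\]
which is the claim.
\end{proof}

\begin{theorem}
\label{thm:explicit}
For all $d\geq2$ and $0<\ep<1$,
\[
\log m(d,\ep)\geq R_{\U(d)}(\ep)\geq\frac{d^2-1}2\log\frac1\ep-\log d-\frac12.
\]
\end{theorem}

\begin{proof}
Let $s:=1-\ep/d^2$ and $f(x):=(1-sx)^{-d^2/2}$. In terms of rising factorials, Lemma~\ref{lem:gamma} gives $\gamma_t\leq(1/2)_t/(d^2/2)_t$. So, by the binomial series,
\[
\int f(\xi)\,dU=\sum_{t\geq0}\frac{(d^2/2)_t}{t!}s^t\gamma_t\leq(1-s)^{-1/2}=\frac d{\sqrt\ep}.
\]
The function $\log f$ is convex and increasing on $[0,1]$. If $\beta$ is its slope at $1-\ep$, then $f(x)\geq f(1-\ep)e^{\beta(x-1+\ep)}$. Putting $x=\xi(U)$ and integrating,
\[
R_{\U(d)}(\ep)\geq\log f(1-\ep)-\log(d/\sqrt\ep).
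\]
Finally, $1-s(1-\ep)\leq\ep(1+d^{-2})$, so $\log f(1-\ep)\geq\frac{d^2}2\log\frac1\ep-\frac12$.
\end{proof}

This is the lower bound in \eqref{eqn:uniform}. In particular, a processor whose size is polynomial in $d$ has $1-\ep=O(d^{-2}\log d)$; the corresponding bound in \cite{KPP} is $O(d^{-1}\log d)$.

\section{Constructions}
\label{sec:constructions}

Each processor in this section applies a random gate near $U$. Hastings \cite{Hastings} and Campbell \cite{Campbell} observed that such mixing squares the error of an approximation. Akibue, Kato and Tani \cite{AKT} found the optimal form of this effect, and classical programs with the exponent $(d^2-1)/2$ appear in \cite{HYM}. We need versions that lose almost nothing against Theorem~\ref{thm:info}. They rest on the following standard property of covariant channels.

\begin{lemma}
\label{lem:mix}
Suppose $G$ acts irreducibly on $\cx^d$, and let $\nu$ be a conjugation-invariant probability measure on $G$. If $\cE:=\int\Ad_Wd\nu(W)$ and $F:=\int\xi\,d\nu$, then $\frac12\norm{\cE-\id}_\diamond\leq1-F$.
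\end{lemma}

\begin{proof}
The Choi matrix $J:=(\cE\otimes\id)(\omega\omega^*)$ commutes with $U\otimes\overline U$ for all $U\in G$. By Schur's lemma, the vectors fixed by all these matrices are the multiples of $\omega$. So $\omega$ is an eigenvector of $J$, with eigenvalue $\omega^*J\omega=F$, and $J-F\omega\omega^*\geq0$. Thus $\cE-F\,\id$ is completely positive. It multiplies traces by $1-F$, so its diamond norm is $1-F$, and the triangle inequality finishes the proof.
\end{proof}

\begin{theorem}
\label{thm:exact}
Suppose $G$ acts irreducibly on $\cx^d$, and let $0<\ep<1-d^{-2}$. Then the infimum of $\cI$ over all processors for $G$ with error $\ep$ is $R_G(\ep)$. The infimum over classical processors is the same.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{thm:info}. Fix $0<\delta<\ep$, and let $\nu$ be the probability measure on $G$ with density proportional to $e^{\beta\xi}$. The mean $\int\xi\,d\nu$ is continuous in $\beta$, equals $d^{-2}$ at $\beta=0$, and tends to $1$ as $\beta\to\infty$. Choose $\beta>0$ so that it equals $1-\delta$. By compactness there are a finite set $X\subseteq G$ and a measurable map $\pi:G\to X$ with $\frac12\norm{\Ad_{\pi(W)}-\Ad_W}_\diamond\leq\ep-\delta$ for all $W$.

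Let $\sigma_U$ be the diagonal matrix giving the distribution of $\pi(UW)$, where $W$ has law $\nu$. By Lemma~\ref{lem:mix}, this classical processor has error $\ep$. Its $\cI$ is the mutual information between a Haar-random $U$ and $\pi(UW)$, which is at most that between $U$ and $UW$. The latter is the relative entropy of $\nu$ with respect to Haar measure, namely
\[
\beta(1-\delta)-\log\int_Ge^{\beta\xi}\,dU\leq R_G(\delta).
\]
The function $R_G$ is convex. It is finite on $(0,1)$ because each set $\{\xi\geq1-\delta\}$ has positive measure. So it is continuous there, and we may let $\delta$ increase to $\ep$.
\end{proof}

From now on $G=\U(d)$, and $\abs B$ denotes the Haar measure of a set $B\subseteq\U(d)$. To control the size of $X$ we use the net theorem of Haussler and Welzl \cite{HW}, in the form given by Blumer, Ehrenfeucht, Haussler and Warmuth \cite{BEHW}.

\begin{theorem}
\label{thm:net}
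There is an absolute constant $K_0$ such that, for every Borel probability measure on $\re^k$ and every $0<\eta\leq\frac12$, some set of at most $K_0k\eta^{-1}\log\eta^{-1}$ points of its support meets every closed half-space of measure at least $\eta$.
\end{theorem}

\begin{lemma}
\label{lem:cover}
Let $0<\delta<\ep<1$, and let $B,Y\subseteq\U(d)$ be compact, with $0<\abs B\leq\abs Y$. Suppose that $B$ is closed under conjugation and inversion, and that $\xi\geq1-\delta$ on $B$. Put
\[
\eta:=\frac{\ep-\delta}{6d\ep}\cdot\frac{\abs B}{\abs Y}.
\]
Then there is a set $X$ of at most $K_0d^4\eta^{-1}\log\eta^{-1}$ unitaries whose classical processor has a program satisfying \eqref{eqn:error} for every $U$ with $UB\subseteq Y$.
\end{lemma}

\begin{proof}
The Hermiticity-preserving maps on $d\times d$ matrices form a real vector space of dimension $d^4$, which we equip with the norm $\frac12\norm\cdot_\diamond$. Obtain $X$ by applying Theorem~\ref{thm:net} to the distribution of $\Ad_W$, for $W$ uniform on $Y$. Suppose that $UB\subseteq Y$, but that $\Ad_U$ has distance more than $\ep$ from the convex hull of $\{\Ad_W:W\in X\}$. Then some linear functional $\ell$ of norm $1$ satisfies $\ell(\Ad_W-\Ad_U)>\ep$ for all $W\in X$. Put
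\[
g(W):=\ell(\Ad_{UW}-\Ad_U),\qquad h(W):=\tfrac12\bigl(g(W)+g(W^*)\bigr).
\]
We will show that $g\leq\ep$ on a subset of $B$ of measure at least $\eta\abs Y$, contradicting the choice of $X$.

The functions $g$ and $h$ have the same mean over $B$, which is at most $\delta$ by Lemma~\ref{lem:mix}. Given $W\in B$, multiply it by a phase so that $\tr W\geq0$, and write $W=W_1+iW_2$ with $W_1$ and $W_2$ Hermitian. Then
\[
\tfrac12(\Ad_W+\Ad_{W^*})(\tau)=W_1\tau W_1+W_2\tau W_2.
\]
We have $\norm{I-W_1}\leq\tr(I-W_1)=d\bigl(1-\sqrt{\xi(W)}\bigr)\leq d\delta$, and $\norm{W_2}^2=\norm{I-W_1^2}\leq2d\delta$. Therefore
\[
\abs{h(W)}\leq\tfrac12\bigl(2\norm{I-W_1}+\norm{W_2}^2\bigr)\leq2d\delta.
\]
If $p$ is the fraction of $B$ on which $h\leq\ep$, it follows that $\delta\geq(1-p)\ep-2d\delta p$, and so $p\geq(\ep-\delta)/(3d\ep)$. Whenever $h(W)\leq\ep$, one of $g(W)$ and $g(W^*)$ is at most $\ep$. Hence $g\leq\ep$ on a subset of $B$ of measure at least $p\abs B/2\geq\eta\abs Y$.
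\end{proof}

\begin{theorem}
\label{thm:upper}
There is an absolute constant $K$ such that $m_c(d,\ep)\leq(K/\ep)^{(d^2-1)/2}$ for all $d\geq2$ and $0<\ep<1$.
\end{theorem}

\begin{proof}
Let $n:=d^2-1$. Give $\PU(d)$ the bi-invariant Riemannian metric in which the distance from $I$ to $W$ is the least value of $\norm A_2$ over Hermitian $A$ with $e^{iA}$ proportional to $W$. Let $B(r)\subseteq\U(d)$ be the preimage of the closed ball of radius $r$ about $I$. Bi-invariant metrics have nonnegative Ricci curvature, so the Bishop--Gromov inequality gives
\[
\abs{B(r)}\geq(r/r')^n\abs{B(r')}\qquad(0<r\leq r').
\]
After multiplying $W$ by a uniformly random phase, each eigenvalue has an argument that is uniform on $(-\pi,\pi]$. So the diameter is at most $\pi\sqrt{d/3}$. Also, if $A$ has eigenvalues $\theta_j$, then
\[
\abs{\tr e^{iA}}^2=\sum_{j,k}\cos(\theta_j-\theta_k)\geq d^2-d\norm A_2^2,
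\]
so $\xi\geq1-r^2/d$ on $B(r)$.

Take $\delta=\ep/2$ and $r=\sqrt{d\delta}$, and choose a maximal set of points at mutual distances greater than $r$. It has at most $1/\abs{B(r/2)}\leq(2\pi/\sqrt{3\delta})^n$ elements. For every $U$, one of its elements $U_0$ satisfies $UB(r)\subseteq U_0B(2r)$. For each $U_0$, apply Lemma~\ref{lem:cover} with $B=B(r)$ and $Y=U_0B(2r)$. Since $\eta\geq2^{-n}/(12d)$, this yields at most $K_1^n$ unitaries, where $K_1$ is an absolute constant. The union of these sets defines the required processor.
\end{proof}

Together with Theorem~\ref{thm:explicit}, this proves \eqref{eqn:uniform}.

\section{Large dimensions}
\label{sec:large}

When $\ep$ is fixed and $d$ grows, both Theorem~\ref{thm:info} and Lemma~\ref{lem:cover} reduce to the large deviations of $\tr U$. These are given by a formula of Gross and Witten \cite{GW} and Wadia \cite{Wadia}, for which a proof can be found in Johansson \cite{Johansson}.

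\begin{theorem}
\label{thm:gww}
For every $s\geq0$,
\[
\lim_{d\to\infty}\frac1{d^2}\log\int_{\U(d)}e^{sd\Re\tr U}dU=
\begin{cases}s^2/4,&s\leq1,\\ s-\frac34-\frac12\log s,&s\geq1.\end{cases}
\]
\end{theorem}

Let $v_d(\delta)$ be the measure of $\{U\in\U(d):\xi(U)\geq1-\delta\}$, and recall $\Phi$ from \eqref{eqn:phi}.

\begin{corollary}
\label{cor:cap}
For $0<\delta\leq1$, we have $\lim_{d\to\infty}d^{-2}\log v_d(\delta)=-\Phi(\delta)$.
\end{corollary}

\begin{proof}
The case $\delta=1$ is trivial. Replacing $U$ by $-U$ extends Theorem~\ref{thm:gww} to all real $s$, with an even and differentiable limit. The Legendre transform of this limit is $x^2$ for $0\leq x\leq\frac12$, and $\frac14-\frac12\log(2-2x)$ for $\frac12\leq x<1$. That is, it equals $\Phi(1-x^2)$, which is continuous and increasing in $x$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} then gives
\[
d^{-2}\log\Pr(\Re\tr U\geq xd)\to-\Phi(1-x^2)\qquad(0<x<1).
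\]
Haar measure is invariant under multiplication by a phase, so for $0<y<x$,
\[
\Pr(\Re\tr U\geq xd)\leq v_d(1-x^2)\leq\frac{\pi}{\arccos(y/x)}\Pr(\Re\tr U\geq yd).
\]
Let $d\to\infty$, and then let $y\to x$.
\end{proof}

\begin{theorem}
\label{thm:rate}
For every $0<\ep<1$,
\[
\lim_{d\to\infty}\frac{R_{\U(d)}(\ep)}{d^2}=\lim_{d\to\infty}\frac{\log m(d,\ep)}{d^2}=\lim_{d\to\infty}\frac{\log m_c(d,\ep)}{d^2}=\Phi(\ep).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:info}, it suffices to bound $m_c$ from above and $R_{\U(d)}$ from below. For $0<\delta<\ep$, apply Lemma~\ref{lem:cover} with $B=\{\xi\geq1-\delta\}$ and $Y=\U(d)$. By Corollary~\ref{cor:cap}, $\limsup d^{-2}\log m_c(d,\ep)\leq\Phi(\delta)$, and we let $\delta\to\ep$.

For the lower bound, put $\phi(x):=\Phi(1-x)$. Its derivative is $1$ on $[0,\frac14]$ and $1/\bigl(4\sqrt x(1-\sqrt x)\bigr)$ on $[\frac14,1)$. This is continuous and nondecreasing, so $\phi$ is convex. Thus, with $b:=\phi'(1-\ep)$,
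\[
bx-\phi(x)\leq b(1-\ep)-\Phi(\ep)\qquad(0\leq x<1).
\]
For any positive integer $k$,
\[
\int_{\U(d)}e^{bd^2\xi}\,dU\leq\sum_{j=0}^{k-1}e^{bd^2(j+1)/k}\,v_d(1-j/k).
\]
By Corollary~\ref{cor:cap}, the logarithm of this sum is at most $d^2\bigl(b(1-\ep)-\Phi(\ep)+b/k+o(1)\bigr)$. Taking $\beta=bd^2$ in the definition of $R_{\U(d)}$ gives $\liminf d^{-2}R_{\U(d)}(\ep)\geq\Phi(\ep)-b/k$, and $k$ is arbitrary.
\end{proof}

For example, the shortest programs that implement all $k$-qubit gates with error $\frac12$ have $(0.746\ldots+o(1))\,4^k$ qubits, and asymptotically the same number of classical bits will do. The limits of large dimension and small error can be combined into one statement.

\begin{corollary}
Fix $\ep_0<1$. If $d/\ep\to\infty$ with $\ep\leq\ep_0$, then
\[
\log m(d,\ep)\sim\log m_c(d,\ep)\sim(d^2-1)\Phi(\ep).
\]
\end{corollary}

\begin{proof}
It is enough to consider sequences along which $\ep$ converges. If the limit is $0$, use \eqref{eqn:uniform} and $\Phi(\ep)=\frac12\log\frac1\ep+\frac14+O(\ep)$. Otherwise $d\to\infty$, and the claim follows from Theorem~\ref{thm:rate}, since $m$ and $m_c$ are monotone in $\ep$ and $\Phi$ is continuous and positive on $(0,1)$.
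\end{proof}

\section{Probabilistic processors}
\label{sec:prob}

Nielsen and Chuang \cite{NC} also considered processors that either apply $U$ exactly or report a failure. In a \defn{probabilistic processor with failure probability $q$}, the map $\cC$ is completely positive and trace-nonincreasing, and
\[
\cC(\,\cdot\otimes\sigma_U)=p_U\Ad_U,\qquad p_U\geq1-q,
\]
for every $U\in\U(d)$. As before, the programs may be taken to be measurable. Ignoring the report gives a processor with error $q$, and hence a lower bound with exponent $(d^2-1)/2$. Lemma~\ref{lem:block} allows us to double this exponent.

As in \cite{RS}, let $D(d,r,s)$ be the dimension of the space of functions on $\U(d)$ that are homogeneous polynomials of degree $r$ in the entries of $U$ and degree $s$ in those of $U^*$. Roy and Scott show that $D(d,r,s)=\sum d_\mu^2$, summed over the distinct $V_\mu$ occurring in $(\cx^d)^{\otimes r}\otimes(\cx^{d*})^{\otimes s}$, and that $D(d,r,0)=\binom{d^2+r-1}{r}$.

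\begin{theorem}
\label{thm:prob}
A probabilistic processor of size $m$ with failure probability $q$ satisfies $m\geq(1-td^2q)\,D(d,t,t)$ for every integer $t\geq0$.
\end{theorem}

\begin{proof}
Write $\cC(\cdot)=\tr_{H'}(S\cdot S^*)$ with $S$ a contraction. Put $M:=I-\frac1d\sum_{i,j}S_{ij}^*S_{ij}$. Then $M\geq0$ and $\tr(M\sigma_U)=1-p_U\leq q$. Inverting $\bar\sigma$ on its support, define
\[
f(U):=\sigma_U\bar\sigma^{-1/2},\qquad g(U):=Z(U)f(U)/d.
\]
We use the Hilbert--Schmidt norm for the values of these functions, so Lemma~\ref{lem:block} applies to them column by column. Every Kraus operator of $p_U\Ad_U$ is a multiple of $U$. Hence $S_{ij}h=U_{ij}Z(U)h/d$ for $h$ in the range of $\sigma_U$, and
\begin{equation}
S_{ij}f(U)=U_{ij}\,g(U).
\label{eqn:exact}
\end{equation}
Let $a_\mu:=\norm{P_\mu f}^2/d_\mu^2$ and $b_\la:=\norm{P_\la g}^2/d_\la^2$. Since $P_0f=\bar\sigma^{1/2}$ and $\sigma_U^2\leq\sigma_U$,
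\begin{equation}
a_0=1,\qquad\sum_\mu d_\mu^2a_\mu=\norm f^2\leq m.
\label{eqn:mass}
\end{equation}

The projection $P_\mu$ has integral kernel $d_\mu\chi_\mu(W^*U)$, the zonal polynomial of \cite{RS}. So, treating $U_{ij}$ as a multiplication operator, \eqref{eqn:fusion} gives
\[
\sum_{i,j}\overline{U_{ij}}\,P_\mu\,U_{ij}=\sum_\la N_{\mu\la}\frac{d_\mu}{d_\la}P_\la.
\]
By \eqref{eqn:exact}, $S_{ij}P_\mu f=P_\mu(U_{ij}g)$. Therefore
\begin{equation}
T^*P_\mu f=\sum_\la N_{\mu\la}\frac{d_\mu}{d_\la}P_\la g,\qquad
\sum_{i,j}\norm{S_{ij}P_\mu f}^2=\sum_\la N_{\mu\la}d_\mu d_\la b_\la.
\label{eqn:two}
\end{equation}
The first identity and Lemma~\ref{lem:block} show that $b_\la\leq a_\mu$ whenever $N_{\mu\la}>0$.

For a reverse inequality, let $A_U:=\overline{\rho_\mu(U)}\otimes M^{1/2}\sigma_U^{1/2}$ and $B_U:=I\otimes\sigma_U^{1/2}\bar\sigma^{-1/2}$. Then $\int B_U^*B_U\,dU\leq I$, so Schur orthogonality and the operator Cauchy--Schwarz inequality give
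\[
\norm{M^{1/2}P_\mu f}^2=d_\mu\norm{\int A_UB_U\,dU}_2^2\leq d_\mu\int\norm{A_U}_2^2\,dU\leq d_\mu^2\,q.
\]
As $\sum_\la N_{\mu\la}d_\la=d\,d_\mu$, the second identity in \eqref{eqn:two} becomes
\[
\sum_\la N_{\mu\la}d_\mu d_\la(a_\mu-b_\la)=d\norm{M^{1/2}P_\mu f}^2\leq d\,d_\mu^2\,q.
\]
All terms on the left are nonnegative, and $d_\mu\leq d\,d_\la$ when $N_{\mu\la}>0$. We conclude that
\[
a_\mu-d^2q\leq b_\la\leq a_\mu\qquad\text{whenever }N_{\mu\la}>0.
\]
Thus $a_{\mu'}\geq a_\mu-d^2q$ whenever $(NN^T)_{\mu'\mu}>0$. Each $\mu$ counted by $D(d,t,t)$ is reached from $0$ in $t$ such steps, so it has $a_\mu\geq1-td^2q$. Now use \eqref{eqn:mass}.
\end{proof}

\begin{corollary}
For $0<q<1$, the least size $m$ of a probabilistic processor with failure probability $q$ satisfies
\[
\tfrac12\,(2d^4q)^{-(d^2-1)}\leq m\leq(2e/q)^{d^2-1}.
\]
\end{corollary}

\begin{proof}
Let $n:=d^2-1$. Multiplication by $\overline{U_{11}}^{\,t}$ is injective on polynomial functions, so $D(d,t,t)\geq D(d,t,0)=\binom{t+n}n\geq((t+1)/n)^n$. Take $t=\lfloor1/(2d^2q)\rfloor$ in Theorem~\ref{thm:prob}.

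The upper bound comes from Sedl\'ak, Bisio and Ziman \cite{SBZ}. For each $k\geq1$, they retrieve $U$ exactly from a state $(U^{\otimes k}\otimes I)\psi$, with $\psi$ fixed, failing with probability $n/(k+n)$. These states span a space of dimension at most $D(d,k,0)\leq(e(k+n)/n)^n$. Take $k+n=\lceil n/q\rceil$.
\end{proof}

So the exponent $d^2-1$ achieved in \cite{SBZ} cannot be improved, however the programs are prepared. Unlike Theorem~\ref{thm:rate}, this corollary does not identify the leading constant for fixed $q$ and large $d$, and we leave that question open.

\end{document}
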